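\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\dimH}{\dim_{\rm H}}
\newcommand{\DD}{\mathsf D}
\newcommand{\sE}{\mathscr E}
\newcommand{\eps}{\varepsilon}

\title[Return-time spectra under arbitrary contraction]{Dimension transitions for return-time spectra under arbitrary contraction}
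\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Which return-time spectra are carried by a full-dimensional set of initial points, if nothing is assumed about how fast the first-return branches shrink? We show that every zero-frequency level of the lower and upper macroscopic intermediate-dimension spectra has either full Hausdorff dimension or dimension at most the convergence exponent of the branches. For equal lower and upper spectra, an explicit condition decides between the alternatives. It applies to every monotone contraction law, and to every contraction law when the spectrum is nonconstant on $(0,1]$. We also classify all pairs $(h^-,h^+)$ of lower and upper spectra. For contraction $\exp(-n^{\delta+o(1)})$, $0\le\delta<1$, the level of such a pair has full dimension if $\delta h^-(1)+(1-\delta)h^+(1)\ge\delta$ and dimension zero otherwise. Finally, we find the threshold for every regularly varying counting law of index in $(0,1)$. Above it, prescribing the counting law and the spectrum does not lower the dimension of a mean-energy level, and no thermodynamic hypothesis is needed.
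\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}
\subsection{Return times, contraction, and dimension}
An orbit that visits a target with frequency zero can arrange its visits in many ways, and one may ask how many initial points follow a given arrangement. Let $T$ be a map and let $Y$ be a compact interval in its phase space. For $y\in Y$ put
\[
 R(y,Y)=\{n\ge1:T^ny\in Y\},\qquad N_y(t)=\#(R(y,Y)\cap[1,t]).
\]
The large-scale shape of $R(y,Y)$ is described by its lower and upper macroscopic intermediate dimensions $\DD^-_\theta$ and $\DD^+_\theta$, $0\le\theta\le1$. These were introduced by Li and Xi \cite{LX}, following \cite{BT,FFK,LXZ}, and are recalled in Section~\ref{sec:sets}. At $\theta=0$ both equal the macroscopic Hausdorff dimension, and $\DD^+_1$ is the upper growth exponent of $N_y$.

Li \cite{Li} studied the levels of these spectra when the first-return map has one full inverse branch $\psi_n$ for each return time $n$. That paper classifies the functions $h$ that occur as a common lower and upper spectrum, and treats two contraction laws. If $-\log|\psi_n'|$ is at most a power of $\log n$, every level has full dimension. If $-\log|\psi_n'|\asymp n^\delta$ with $0<\delta<1$, the level of $h$ has full dimension for $h(1)\ge\delta$ and dimension zero otherwise. In the second case \cite{Li} also finds a transition at $\beta=0$ for the counting laws $c_0t^\delta(\log t)^\beta$, and computes the dimensions of certain mean-energy levels.

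Here we remove the growth hypotheses on the branches and allow the two spectra to differ. New thresholds appear in both directions. For other contraction laws the transition can depend on $h(0)$ as well as $h(1)$. For unequal spectra it is governed by a weighted mean of the two counting endpoints.

The first step is to separate the dynamics from the geometry of integer sets. We show that a \emph{single} itinerary with bounded average contraction already forces its level to have full dimension. It then remains to decide which spectra have such an itinerary. Inserting prescribed digits among free ones is a standard way to bound dimension from below; see Wu and Xu \cite{WX}, Liao and Rams \cite{LR}, and Nakajima and Takahasi \cite{NT}. We use the guarded form of this method from \cite[Section~3]{Li}. The role of the convergence exponent is familiar from \cite{MU,FJLR}. For bounded sets, Banaji and Rutar \cite{BR} classified pairs of lower and upper intermediate dimensions. We borrow from them the use of homogeneous sets with prescribed branching, and of unions to separate the two spectra.

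\subsection{Main results}
Following \cite{Li}, a function $h:[0,1]\to[0,1]$ is \emph{scale-admissible} if both $h(\theta)$ and $\theta(1-h(\theta))$ are nondecreasing. It is then continuous on $(0,1]$, and it equals $1$ there if $h(1)=1$. We call $(h^-,h^+)$ an \emph{admissible pair} if both functions are scale-admissible, $h^-\le h^+$, and $h^-(0)=h^+(0)$. The case $h^-=h^+$ of the first theorem is \cite[Theorem~A]{Li}.

\begin{maintheorem}\label{main:pairs}
There is an infinite zero-density set $E\subset\N$ with $\DD^\pm_\theta(E)=h^\pm(\theta)$ for all $\theta\in[0,1]$ if and only if $(h^-,h^+)$ is an admissible pair.
\end{maintheorem}

For the dynamical results, let $\psi_n:Y\to Y$, $n\ge1$, be $C^1$ maps with nonvanishing derivatives whose images have disjoint interiors. For a word $w=n_1\cdots n_k$ write $\psi_w=\psi_{n_1}\circ\dots\circ\psi_{n_k}$. We assume throughout:
\begin{enumerate}[leftmargin=3em]
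\item[(G1)] $\sup_n\|\psi_n'\|_\infty\le\lambda<1$, and there is $D<\infty$ with $|\psi_w'(x)|\le e^D|\psi_w'(z)|$ for all words $w$ and all $x,z\in Y$.
\item[(R)] The $\psi_n$ are the inverse branches of the first-return map of $T$ to $Y$, and the return time on $\psi_n(Y)$ is $n$.
\end{enumerate}
Let $K$ be the limit set. We ignore the countably many points of the sets $\psi_w(\partial Y)$. Every other $y\in K$ has a unique itinerary $\tau_1\tau_2\cdots$, which lists the gaps of $R(y,Y)$. Put
\[
 \gamma(n)=\max\Bigl\{1,-\log\inf_Y|\psi_n'|\Bigr\},\qquad
 s_\infty=\inf\Bigl\{s\ge0:\sum_ne^{-s\gamma(n)}<\infty\Bigr\}.
\]
In particular $s_\infty=0$ if $\gamma(n)/\log n\to\infty$. We call $\gamma$ \emph{almost increasing} if $\gamma(m)\le C\gamma(n)$ for some constant $C$ and all $m\le n$.

An infinite set $E=\{t_1<t_2<\cdots\}\subset\N$ has gaps $\tau_i=t_i-t_{i-1}$, where $t_0=0$. It has \emph{finite mean energy} if $\sum_{i\le k}\gamma(\tau_i)=O(k)$. The levels under study are
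\[
 \sE(h^-,h^+)=\bigl\{y\in K:N_y(t)=o(t),\ \DD^\pm_\theta(R(y,Y))=h^\pm(\theta)\text{ for all }\theta\in[0,1]\bigr\},
\]
and $\sE(h)=\sE(h,h)$. The thresholds are expressed through
\begin{equation}\label{eq:Gamma}
 \Gamma_s(R)=\min\Bigl\{\frac Rm\,\gamma(m):m\in\N,\ R^{1-s}\le m\le R\Bigr\},\qquad R\in\N,\quad 0<s\le1.
\end{equation}
This is the least cost of spending time $R$ in at most $R^s$ excursions of equal length. A scale-admissible $h$ is \emph{compatible with $\gamma$} if one of the following holds:
\begin{enumerate}[leftmargin=3em]
\item[(C1)] $h(1)<1$, and $\Gamma_s(R)\le R^{h(1)+o(1)}$ for every $s\in(h(0),1)$;
\item[(C2)] $h(0)<h(1)=1$, and $\sum_n(2^{-n}\Gamma_s(2^n))^s<\infty$ for every $s\in(h(0),1)$;
\item[(C3)] $h\equiv1$, and $\inf_n\gamma(n)/n=0$.
\end{enumerate}

\begin{maintheorem}\label{main:criterion}
Let $(h^-,h^+)$ be an admissible pair and let $h$ be scale-admissible.
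\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If some zero-density set with spectra $(h^-,h^+)$ has finite mean energy, then $\dimH\sE(h^-,h^+)=\dimH K$. Otherwise $\dimH\sE(h^-,h^+)\le s_\infty$.
\item If $h$ is compatible with $\gamma$, then $\dimH\sE(h)=\dimH K$.
\item Suppose that $h$ is not compatible with $\gamma$. If $h$ is nonconstant on $(0,1]$, then $\dimH\sE(h)=0$. If $\gamma$ is almost increasing, then $\dimH\sE(h)\le s_\infty$.
\end{enumerate}
\end{maintheorem}

Since $\Gamma_s\le\gamma$, with $\Gamma_s(R)\asymp R^\delta$ when $\gamma(n)\asymp n^\delta$ and $\delta<1$, this contains Theorems~B and~C(i) of \cite{Li}. The examples in Section~\ref{sec:examples} show that the bound $s_\infty$ cannot be replaced by $0$, and that the monotonicity in (iii) cannot be omitted.

When $\gamma$ has a growth exponent, we determine the dimension of every level.

\begin{maintheorem}\label{main:transition}
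Suppose that $\gamma(n)=n^{\delta+o(1)}$ with $0\le\delta<1$. For every admissible pair,
\[
 \dimH\sE(h^-,h^+)=
 \begin{cases}
 \dimH K,&\delta h^-(1)+(1-\delta)h^+(1)\ge\delta,\\
 0,&\delta h^-(1)+(1-\delta)h^+(1)<\delta.
 \end{cases}
\]
\end{maintheorem}

For example, a level with $h^-\equiv0$ has full dimension exactly when $h^+(1)\ge\delta/(1-\delta)$. The theorem applies with $\dimH K=1$ to the Pomeau--Manneville maps, for which $\delta=0$, and to the two-branch interval maps of \cite[Section~4]{Li}.

We turn to exact counting laws. For $\Phi:\N\to\R$ and $\alpha\in\R$, let $\mathscr A_\Phi(\alpha)$ be the set of $y\in K$ with $k^{-1}\sum_{i\le k}\Phi(\tau_i)\to\alpha$.

\begin{maintheorem}\label{main:counting}
Let $F$ be regularly varying of index $b\in(0,1)$, let $h$ be scale-admissible with $h(1)=b$, and put $\mathscr L=\{y\in\sE(h):N_y(t)\sim F(t)\}$. Consider the condition
\begin{equation}\label{eq:countcond}
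 \Gamma_s(R)=o(F(R))\quad\text{for every }s\in(h(0),1).
\end{equation}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If \eqref{eq:countcond} holds, then $\dimH\mathscr L=\dimH K$. Otherwise $\dimH\mathscr L\le s_\infty$. The same alternative holds for $\{y\in K:N_y(t)\sim F(t)\}$, with \eqref{eq:countcond} replaced by $\Gamma_1=o(F)$.
\item If \eqref{eq:countcond} holds, $|\Phi|\lesssim\gamma$, and $\inf\Phi<\alpha<\sup\Phi$, then
\[
 \dimH\bigl(\mathscr L\cap\mathscr A_\Phi(\alpha)\bigr)=\dimH\mathscr A_\Phi(\alpha).
\]
\end{enumerate}
\end{maintheorem}

For $\gamma(n)\asymp n^\delta$, $0<\delta<1$, both conditions say that $F(t)/t^\delta\to\infty$. Thus the logarithmic factor in \cite[Theorem~C(ii)]{Li} can be replaced by any slowly varying factor tending to infinity, and the spectrum by any scale-admissible $h$ with $h(1)=\delta$. With $\Phi(n)=n^\delta$, the equality in (ii) is proved in \cite{Li} for pure powers above the threshold and one family of spectra, assuming affine branches or thermodynamic regularity. For the dimension of Birkhoff levels themselves, see \cite{FJLR,Li}.

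In two situations we do not reduce Theorem~\ref{main:criterion}(i) to an explicit necessary and sufficient condition. One is that of unequal spectra when $\gamma$ has no growth exponent. The other is that of spectra constant on $(0,1]$ when $\gamma$ is not almost increasing.

\subsection{Organization}
Section~\ref{sec:sets} constructs integer sets with prescribed spectra and finite mean energy, and proves Theorem~\ref{main:pairs}. Section~\ref{sec:insertion} transfers these sets to the phase space. Section~\ref{sec:obstruction} contains the matching obstructions, completes the proofs of Theorems~\ref{main:criterion} and~\ref{main:transition}, and gives examples. Section~\ref{sec:counting} proves Theorem~\ref{main:counting}.

\medskip
\noindent\textbf{Asymptotic notation.}
The relation $A\lesssim B$ means $A\le CB$ with $C$ independent of the scale variables; $A\asymp B$ means $A\lesssim B\lesssim A$; and $A\sim B$ means $A/B\to1$. A regularly varying function $F$ of index $b>0$ matters only up to $\sim$, so we take it positive and nondecreasing on $[1,\infty)$. For every $b'<b$ it satisfies Potter's bound \cite[Theorems~1.5.3 and~1.5.6]{BGT}
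\begin{equation}\label{eq:potter}
 F(u)\lesssim(u/t)^{b'}F(t),\qquad 1\le u\le t.
\end{equation}

\section{Macroscopic intermediate dimensions and the energy of integer sets}\label{sec:sets}
In this section $\gamma:\N\to[1,\infty)$ is an arbitrary function. The \emph{energy} of a word $w=n_1\cdots n_k$ is $\gamma(w)=\sum_i\gamma(n_i)$. The energy of a finite set is that of its sequence of gaps. We write $m^q$ for the word of $q$ copies of the letter $m$, and $N_E(t)=\#(E\cap[1,t])$.

Put $S_n=[2^{n-1},2^n)$. For $E\subset\N$, $s\ge0$, $0\le\theta\le1$ and $n\ge N$, let
\[
 \cH^{s,\theta}_{n,N}(E)=\inf\Bigl\{\sum_i(r_i/2^n)^s:E\cap S_n\subset\bigcup_iB(x_i,r_i),\ x_i\in S_n,\ 1\le r_i\le2^{n-N\theta}\Bigr\},
\]
and let $\cH_N^{s,\theta}=\sum_{n\ge N}\cH_{n,N}^{s,\theta}$. Then
\[
 \DD^-_\theta(E)=\inf\Bigl\{s:\liminf_{N\to\infty}\cH_N^{s,\theta}(E)=0\Bigr\},\qquad
 \DD^+_\theta(E)=\inf\Bigl\{s:\lim_{N\to\infty}\cH_N^{s,\theta}(E)=0\Bigr\}.
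\]
These agree with the definitions in \cite{LX,Li}, by \cite[Lemma~2.1 and Proposition~2.3]{LX}. The contents are monotone and subadditive in $E$, nonincreasing in $s$, and satisfy $\cH_{n,N}^{s,\theta}\le\cH_{n,n}^{s,\theta}$. We need the following facts from \cite[Section~2]{LX}.

\begin{lemma}[Li--Xi]\label{lem:LX}
Let $E\subset\N$ be infinite.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The lower and upper spectra of $E$ form an admissible pair. Their common value at zero is $\DD_0(E)=\inf\{s:\sum_n\cH^{s,0}_{n,n}(E)<\infty\}$.
\item $\DD^+_1(E)=\limsup_{t\to\infty}\log N_E(t)/\log t$.
\item Both spectra are invariant under quasi-isometries.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:cover}
Let $A\subset S_n\cap\N$, $n\ge N$ and $0<s\le1$. Then
\begin{equation}\label{eq:count}
 \#A\le3\cdot2^{n-N\theta(1-s)}\cH_{n,N}^{s,\theta}(A),\qquad
 (2^{-n}\#A)^s\le3\,\cH_{n,n}^{s,0}(A).
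\end{equation}
If $A$ lies in an interval of length $d2^n$, where $2^{-n}\le d\le1$, then
\begin{equation}\label{eq:interval}
 \cH_{n,N}^{s,\theta}(A)\lesssim d^s+d\,2^{N\theta(1-s)}.
\end{equation}
\end{lemma}
\begin{proof}
Every admissible cover has $\#A\le3\sum_ir_i$. The inequalities \eqref{eq:count} follow from $r_i/2^n\le2^{-N\theta}$ and from the subadditivity of $x^s$, respectively. For \eqref{eq:interval}, use balls of radius $\min\{d2^n,2^{n-N\theta}\}$.
\end{proof}

Suppose that $h$ is scale-admissible with $h(1)<1$, and that $h(\theta)<s<1$. Then $\theta(1-s)<1-h(1)$. So \eqref{eq:interval} gives $\eps>0$ such that, for large $n$,
\begin{equation}\label{eq:clusters}
 \cH_{n,n}^{s,\theta}(A)\le2^{-\eps n}\quad\text{if $A$ lies in $2^{o(n)}$ intervals of length $2^{h(1)n+o(n)}$.}
\end{equation}

\subsection{Bridges}
A single return of length $G$ may be far more expensive than several shorter ones. A \emph{bridge} over $G\in\N$ is a word $\beta_G$ whose letters sum to $G$. Its number of letters is denoted by $|\beta_G|$.

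\begin{lemma}\label{lem:bridge}
Let $0\le c<1$, and suppose that one of the following holds for all $s\in(c,1)$:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $\Gamma_s(R)\le R^{\delta+o(1)}$, where $\delta\ge0$ is fixed;
\item $\Gamma_s=o(F)$, where $F$ is a fixed regularly varying function of positive index.
\end{enumerate}
Then there are bridges with $|\beta_G|\le G^{c+o(1)}$ such that $\gamma(\beta_G)\le G^{\delta+o(1)}$ in case \textup{(a)}, and $\gamma(\beta_G)=o(F(G))$ in case \textup{(b)}.
\end{lemma}
\begin{proof}
Fix $s\in(c,1)$ and put $G_0=G$. If $G_i>0$, let $m_i$ attain $\Gamma_s(G_i)$, write down $\lfloor G_i/m_i\rfloor$ copies of $m_i$, and let $G_{i+1}<G_i/2$ be the remainder. This gives a bridge with at most $\sum_iG_i^s\lesssim G^s$ letters and energy at most $\sum_i\Gamma_s(G_i)$.

In case (a) the energy is at most $G^{\delta+o(1)}$. In case (b) we have $\Gamma_s\le\eps F+C_\eps$ for every $\eps>0$, and $\sum_iF(G_i)\lesssim F(G)$ by \eqref{eq:potter}. Hence the energy is $o(F(G))$. Finally, let $s=s(G)$ decrease to $c$ sufficiently slowly.
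\end{proof}

Fix bridges with $|\beta_G|\le G^{c+o(1)}$, and put $\bar\gamma(G)=\max_{G'\le G}\gamma(\beta_{G'})$. To \emph{fill} a gap of length $G$ is to add points so that it splits into the gaps listed by $\beta_G$. If $A$ is finite, $\widehat A$ denotes $A$ with all its gaps filled.

\subsection{Binary packets}
One digit set per shell can carry the whole spectrum at positive parameters. Let $\varphi$ be scale-admissible and put $f(j)=\lfloor j\varphi(j/n)\rfloor$ for $0\le j\le n$. Both $u\varphi(u)$ and $u-u\varphi(u)$ are nondecreasing, so $f(j)-f(j-1)\in\{0,1\}$. For $1\le J\le n$ define
\[
 P(\varphi,n,J)=\Bigl\{\sum_{J<j\le n}x_j2^{n-j}:x_j\in\{0,f(j)-f(j-1)\}\Bigr\}\subset[0,2^{n-J}).
\]
This set meets $2^{\max\{0,f(j)-f(J)\}}$ dyadic intervals of length $2^{n-j}$, and has equally many points in each of them. Consequently it has at most $2^{f(j)}$ gaps with length in $[2^{n-j},2^{n-j+1})$, and none if $j\le J$. Summing over $j$ gives
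\begin{equation}\label{eq:packetenergy}
 \text{energy of }\widehat P(\varphi,n,J)\le\sum_{J<j\le n}2^{j\varphi(1)}\,\bar\gamma(2^{n-j+1}).
\end{equation}

\begin{lemma}\label{lem:packet}
Let $\varphi\le h$ be scale-admissible with $h(0)=c$, and let $P\subset S_n$ be a translate of $P(\varphi,n,J)$. The following hold uniformly in $\varphi$ and $J$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $0\le s\le\varphi(\theta)$, then $\cH_{n,n}^{s,\theta}(P)\gtrsim2^{n\theta(\varphi(\theta)-s)-J}$.
\item If $\theta>0$ and $s>h(\theta)$, there is $\eps>0$ with $\cH_{n,n}^{s,\theta}(\widehat P)\le2^{-\eps n}$ for large $n$.
\item If $\varphi\le c$, then $\#\widehat P\le2^{cn+o(n)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take an admissible radius $r$, and choose $j$ with $2^{n-j}\le r<2^{n-j+1}$. Then $n\theta\le j\le n$. A ball of radius $r$ contains a proportion of $P$ that is at most
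\[
 5\cdot2^{f(J)-f(j)}\le10\cdot2^{J-j\varphi(\theta)}\le10\cdot2^{J-n\theta(\varphi(\theta)-s)}(r/2^n)^s.
\]
Sum this over the balls of a cover.

(ii) Fix $h(\theta)<s'<s$ and put $j=\lceil n\theta\rceil$. By continuity, $h(j/n)\le s'$ for large $n$. Since $c\le s'$, filling the gaps of length at least $2^{n-j}$ adds at most
\[
 \sum_{i\le j}2^{is'}2^{(n-i)c+o(n)}\le2^{ns'+o(n)}
\]
points, which we cover by unit balls. The other points of $\widehat P$ are within $2^{n-j}$ of $P$, so $O(2^{js'})$ balls of radius $2^{n-j}$ cover them. The total cost is at most $2^{-n(s-s')+o(n)}+O(2^{-j(s-s')})$.

(iii) Repeat the preceding count with $j=n$ and $s'=c$.
\end{proof}

We use two kinds of packets, the second with a constant function $u$:
\[
 P_n(\varphi)=P(\varphi,n,\lceil\sqrt n\,\rceil),\qquad Q_n(u)=P(u,n,\lceil\log_2n\rceil).
\]
Confinement to an interval of length $2^{n-\sqrt n}$ makes the first kind invisible at $\theta=0$, as in the examples of a jump at zero in \cite{LX,LXZ}. Note that the minimum of a scale-admissible function and a constant in $[0,1]$ is scale-admissible.

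\begin{lemma}\label{lem:skeleton}
Let $h$ be scale-admissible with $h(0)=c$ and $h(1)=b<1$, and let $b_n\in[0,b]$ tend to $b$. Suppose that, for all large $n$, the set $A\cap S_n$ consists of a translate of $\widehat P_n(\min\{h,b_n\})$, a translate of $\widehat Q_n(\min\{c,b_n\})$, and at most $2^{cn+o(n)}$ other points. Then $\DD^\pm_\theta(A)=h(\theta)$ for all $\theta\in[0,1]$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:packet}(iii), there are at most $2^{cn+o(n)}$ points outside the first packet. For $s>c$, covering them by unit balls costs a summable amount.

Let $\theta>0$. Lemma~\ref{lem:packet}(ii) gives $\DD^+_\theta(A)\le h(\theta)$. For $s<h(\theta)$, Lemma~\ref{lem:packet}(i) in the shell $S_N$ gives $\cH_N^{s,\theta}(A)\to\infty$.

At $\theta=0$ the first packet costs $O(2^{-s\sqrt n})$, which is summable for $s>0$. For $s<c$ the second packet has content $\gtrsim1/n$ in every large shell. Hence $\DD_0(A)=c$.
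\end{proof}

\subsection{Realization of admissible pairs}
We pay for the energy of the packets with \emph{clusters}, that is, blocks of consecutive integers. A very large cluster also pays for many later shells. Those shells then need no clusters of their own, and this lowers the lower spectrum.

\begin{proposition}\label{prop:pairs}
Let $(h^-,h^+)$ be an admissible pair, and put $c=h^\pm(0)$ and $b^\pm=h^\pm(1)$. Suppose that $b^-<1$, that $0\le\delta<1$ satisfies
\begin{equation}\label{eq:threshold}
 \delta(1-b^-)\le(1-\delta)b^+,
\end{equation}
and that $\Gamma_s(R)\le R^{\delta+o(1)}$ for all $s\in(c,1)$. Then some zero-density set with spectra $(h^-,h^+)$ has finite mean energy.
\end{proposition}
\begin{proof}
\noindent\textit{Step 1. The shells.}
Use the bridges of Lemma~\ref{lem:bridge}(a). Put $a=\max\{b^-,\delta\}<1$. Since $b^-\le b^+$, condition \eqref{eq:threshold} gives $a\le b^+$. Choose \emph{special} indices $n_1<n_2<\cdots$ with $n_1$ large and $n_{k+1}\ge(n_k+1)^2$.

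For $n\ge n_1$, divide $S_n$ into four equal parts. Starting at their left endpoints, place in this order:
\begin{enumerate}[leftmargin=*]
\item a cluster $I_n$ with $\ell_n$ unit gaps, where $0\le\ell_n\le2^{n-\sqrt n}$ is chosen below;
\item the packet $\widehat P_n(h^-)$;
\item the packet $\widehat Q_n(c)$;
\item the packet $\widehat P_n(h^+)$ if $n$ is special and $b^+<1$, and a single point otherwise.
\end{enumerate}
Fill the four gaps that follow these pieces, the last of which ends at $2^n$. Let $E$ be the resulting set.

Let $V_n$ be the energy of the fourth piece. Let $W_n$ be the total energy of the second and third pieces and the four connecting bridges. By \eqref{eq:packetenergy}, $V_n\le2^{b^+n+o(n)}$ and $W_n\le2^{an+o(n)}$, whatever the value of $\ell_n$. So we can fix integers $u_n=2^{an+o(n)}$, independent of the cluster lengths, with $\sum_{m\le n}W_m\le u_n$.

For special $n$ put
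\[
 \ell_n=\lceil2^{b^+n}+V_n\rceil+u_n\quad\text{if }b^+<1,\qquad
 \ell_n=\lfloor2^{n-\sqrt n}\rfloor\quad\text{if }b^+=1.
\]
In both cases $\ell_n=2^{b^+n+o(n)}$ and $\max\{u_n,V_n\}\le\ell_n\le2^{n-\sqrt n}$. For $n_k<n<n_{k+1}$ put
\[
 \ell_n=\begin{cases}0,&b^-<\delta\text{ and }u_n\le\ell_{n_k},\\ u_n,&\text{otherwise.}\end{cases}
\]
Then $\sum_{m\le n}(V_m+W_m)\le2\sum_{m\le n}\ell_m$ for all $n$. The cluster comes first in each shell, so $E$ has finite mean energy.

\medskip
\noindent\textit{Step 2. The value at zero and the upper spectrum.}
Let $A$ be obtained from $E$ by deleting the clusters with $\ell_n>0$ and the packets $\widehat P_n(h^+)$ in the fourth position. By Lemma~\ref{lem:skeleton}, $A$ has common spectrum $h^-$, and it has zero density because $b^-<1$. In each shell, $E\setminus A$ lies in two intervals of length $2^{n-\sqrt n}$. Hence $E$ has zero density, $\DD_0(E)=c$, and $\DD^-_\theta(E)\ge h^-(\theta)$.

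Let $\theta>0$. If $b^+=1$, applying \eqref{eq:count} to the special clusters gives $\DD^+_\theta(E)=1=h^+(\theta)$. If $b^+<1$, Lemma~\ref{lem:packet}(i) in the special shells gives $\DD^+_\theta(E)\ge h^+(\theta)$. The reverse inequality follows from Lemma~\ref{lem:packet}(ii) and \eqref{eq:clusters}, both with $h=h^+$.

\medskip
\noindent\textit{Step 3. The lower spectrum.}
Let $\theta>0$ and $h^-(\theta)<s<1$. We show that $\cH_N^{s,\theta}(E\setminus A)\to0$ along $N=n_k+1$. A special index $n\ge N$ has $\sqrt n\ge N$, so its shell contributes $O(2^{-s\sqrt n})$ by \eqref{eq:interval}.

We claim that every nonspecial $n\ge N$ with $\ell_n>0$ satisfies
\begin{equation}\label{eq:late}
 (1-b^-)N\le(1-a)n+o(n).
\end{equation}
This is clear if $a=b^-$. Otherwise $a=\delta>b^-$, and $u_n>\ell_{n_j}$ for some $j\ge k$. Thus $b^+N\le\delta n+o(n)$, and \eqref{eq:late} follows from \eqref{eq:threshold}.

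Now put $\kappa=\theta(1-s)/(1-b^-)$. Scale-admissibility of $h^-$ gives $\kappa<1$. By \eqref{eq:interval} and \eqref{eq:late}, the cluster $I_n$ contributes at most
\[
 2^{-s(1-a)n+o(n)}+2^{-(1-\kappa)(1-a)n+o(n)}.
\]
The sum of all contributions over $n\ge N$ tends to zero. Since also $\cH_N^{s,\theta}(A)\to0$, we get $\DD^-_\theta(E)\le h^-(\theta)$.
\end{proof}

If $h^-(1)=1$, the two spectra coincide and clusters alone produce them.

\begin{proposition}\label{prop:top}
If $h$ satisfies \textup{(C2)} or \textup{(C3)}, then some zero-density set with common spectrum $h$ has finite mean energy.
\end{proposition}
\begin{proof}
Put $c=h(0)$. We choose parameters $s_n$ and write $\eps_n=2^{-n}\Gamma_{s_n}(2^n)$. If $c=1$, take $s_n=1$; then $\eps_n\to0$ by (C3). If $c<1$, take $\sigma_k\downarrow c$ in $(c,1)$ and increasing $n_k$ with
\[
 \sum_{n\ge n_k}(2^{-n}\Gamma_{\sigma_k}(2^n))^{\sigma_k}\le2^{-k},
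\]
and put $s_n=\sigma_k$ for $n_k\le n<n_{k+1}$. Then $s_n\to c$, and $\sum_n\eps_n^s<\infty$ for all $s>c$.

Let $d_n=n^{-1/c}$ if $c>0$, and $d_n=2^{-\sqrt n}$ if $c=0$. Let $m_n$ attain $\Gamma_{s_n}(2^n)$, and put
\[
 q_n=\lceil2^n/m_n\rceil,\qquad \ell_n=\lceil2^n(\eps_n+d_n)\rceil.
\]
Let $E$ be the set whose gap sequence is the concatenation, over all large $n$, of the stages $1^{\ell_n}m_n^{q_n}$.

We have $q_n\le q_n\gamma(m_n)\le2\ell_n=o(2^n)$. So the mean energy is finite, and stage $n$ has $o(2^n)$ letters. Its duration is comparable to $2^n$, so it lies in boundedly many shells, of index $n+O(1)$. In particular $E$ has zero density.

If $c<s<1$, stage $n$ has $s$-content $\lesssim(\ell_n/2^n)^s+q_n2^{-ns}$ at $\theta=0$. This is summable because $q_n\le2^{ns_n+1}$. Thus $\DD_0(E)\le c$.

Conversely, stage $n$ puts $\gtrsim2^nd_n$ points in one shell. By \eqref{eq:count}, $\sum_n\cH^{c,0}_{n,n}(E)=\infty$ if $c>0$. Likewise $\cH_N^{s,\theta}(E)\ge2^{N\theta(1-s)-o(N)}$ for $0<s<1$. Hence $\DD_0(E)=c$, and $\DD^\pm_\theta(E)=1$ for $\theta>0$.
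\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:pairs}]
Necessity is Lemma~\ref{lem:LX}(i). For sufficiency take $\gamma\equiv1$, so that $\Gamma_s\equiv1$. Apply Proposition~\ref{prop:pairs} with $\delta=0$ if $h^-(1)<1$, and Proposition~\ref{prop:top} otherwise.
\end{proof}

\section{Bounded insertions and the dimension dichotomy}\label{sec:insertion}
\subsection{Insertions and Euclidean dimension}
From now on $\gamma$ is the contraction law of the branches. Put $a_w=\inf_Y|\psi_w'|$. By (G1) there is $c_*>0$ with
\begin{equation}\label{eq:derivative}
 a_w\ge e^{-\gamma(w)},\qquad
 \|\psi_n'\|_\infty\le\min\{\lambda,e^{1+D-\gamma(n)}\}\le e^{-c_*\gamma(n)}.
\end{equation}
At most two branch images contain an endpoint of $Y$. Fix a \emph{guard} letter $g$ with $\psi_g(Y)\subset\operatorname{int}Y$.

The next lemma adapts the first-difference argument of \cite[Section~3.1]{Li}. The inserted energy is now allowed to grow linearly.

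\begin{lemma}\label{lem:insertion}
Let $s,H>0$, and let $\mathcal W$ be a finite set of words of equal length with $\sum_{w\in\mathcal W}a_w^s\ge e^{sH}$. To each sequence $(w_i)$ in $\mathcal W$ associate words $v_i$ beginning with $g$, where $v_i$ depends only on $w_1,\dots,w_i$. Suppose that $\sum_{i\le k}\gamma(v_i)\le Hk+C$ for all $k$ and all sequences. Then the points with itineraries $w_1v_1w_2v_2\cdots$ form a set of dimension at least $s$.
\end{lemma}
\begin{proof}
The compact intervals $\psi_{wg}(Y)$, $w\in\mathcal W$, are disjoint. Let $\rho>0$ be the least distance between two of them. Choose the $w_i$ independently with probabilities
\[
 p_w=\frac{a_w^s}{\sum_{w'\in\mathcal W}a_{w'}^s}\le(a_we^{-H})^s<1,
\]
and let $\mu$ be the law of the coded point. It has no atoms.

Let $U$ be an interval containing at least two coded points, and let $w_1\cdots w_k$ be the longest common prefix of the free sequences coded in $U$. Two of these sequences differ at position $k+1$. By the mean value theorem and \eqref{eq:derivative},
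\[
 |U|\ge\rho\prod_{i\le k}a_{w_i}e^{-\gamma(v_i)}\ge\rho e^{-C}\prod_{i\le k}a_{w_i}e^{-H}.
\]
Hence $\mu(U)\le\prod_{i\le k}p_{w_i}\lesssim|U|^s$, and the mass distribution principle applies.
\end{proof}

\begin{lemma}\label{lem:free}
Let $X\subset K$ and $0<s<\dimH X$. There is $\eta>0$ with the following property. Let $\mathcal V_L\subset\N^L$ be families such that the itinerary of each $y\in X$ begins with a word of $\mathcal V_L$ for all large $L$. Then, for all large $L$, some finite $\mathcal W\subset\mathcal V_L$ satisfies $\sum_{w\in\mathcal W}a_w^s\ge e^{\eta L}$.
\end{lemma}
\begin{proof}
Fix $s<s'<\dimH X$ and put $\eta=(s'-s)\log(1/\lambda)$. By countable stability, some subset of $X$ of dimension greater than $s'$ is covered by $\{\psi_w(Y):w\in\mathcal V_L\}$ for every $L$ beyond a fixed $L_0$. Thus $\sum_{w\in\mathcal V_L}|\psi_w(Y)|^{s'}\to\infty$. By bounded distortion, $\sum_{w\in\mathcal V_L}a_w^{s'}>1$ for large $L$, and the same holds for a finite subfamily. Finally, $a_w^s\ge e^{\eta L}a_w^{s'}$.
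\end{proof}

\subsection{The dichotomy}
Let $E$ have gaps $\tau_1\tau_2\cdots$. A \emph{bounded insertion} into $E$ produces a set $E'$ with gaps $u_1\tau_1u_2\tau_2\cdots$, where the $u_i$ come from a finite set of words. Let $t_k'$ be the point of $E'$ that follows the letter $\tau_k$. The map $t_k\mapsto t_k'$ is bi-Lipschitz, and every point of $E'$ is within bounded distance of its image. So $E$ and $E'$ have the same spectra, by Lemma~\ref{lem:LX}(iii). Also $N_{E'}(t)\lesssim1+N_E(t)$, so zero density is preserved.

\begin{theorem}\label{thm:dichotomy}
The points $y\in K$ for which $R(y,Y)$ does not have finite mean energy form a set of dimension at most $s_\infty$. On the other hand, let $\mathcal P$ be a family of infinite subsets of $\N$ that is closed under bounded insertions and contains a set of finite mean energy. Then
\[
 \dimH\{y\in K:R(y,Y)\in\mathcal P\}=\dimH K.
\]
\end{theorem}
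\begin{proof}
The first assertion is a standard covering estimate; compare \cite[Section~4]{Li}. Let $s>s'>s_\infty$. By \eqref{eq:derivative}, if $H$ is large then
\[
 \sum_{\substack{|w|=k\\ \gamma(w)\ge Hk}}|\psi_w(Y)|^s
 \le|Y|^s\Bigl(e^{s(1+D)-(s-s')H}\sum_ne^{-s'\gamma(n)}\Bigr)^k\le|Y|^s2^{-k}.
\]
A point without finite mean energy lies in such a cylinder for infinitely many $k$. These points therefore have zero $s$-dimensional Hausdorff measure.

For the second assertion take $E\in\mathcal P$ with $\sum_{i\le k}\gamma(\tau_i)\le H_0k$ for all $k$, and put $H=H_0+\gamma(g)$. Let $0<s<\dimH K$. Lemma~\ref{lem:free}, with $X=K$, $\mathcal V_L=\N^L$ and $L$ large, gives a finite $\mathcal W$ with $\sum_wa_w^s\ge e^{sH}$. Apply Lemma~\ref{lem:insertion} with $v_i=g\tau_i$. Every resulting return-time set comes from $E$ by a bounded insertion, so it belongs to $\mathcal P$. Let $s\uparrow\dimH K$.
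\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:criterion}\textup{(i)} and \textup{(ii)}]
For (i), apply Theorem~\ref{thm:dichotomy} to the zero-density sets with spectra $(h^-,h^+)$. For (ii), under (C1) use Proposition~\ref{prop:pairs} with $h^-=h^+=h$ and $\delta=h(1)$. Under (C2) or (C3) use Proposition~\ref{prop:top}.
\end{proof}

\section{Energy obstructions and sharp transitions}\label{sec:obstruction}
\subsection{Long gaps}
A set of small macroscopic Hausdorff dimension must cross much of each shell in long gaps. For an infinite set $E$ let $\omega_n=\tau_1\cdots\tau_k$, where $k$ is least with $t_k\ge2^n$. This word has at most $N_E(2^n)+1$ letters.

\begin{lemma}\label{lem:gaps}
Let $\DD_0(E)<s'<s<1$, and let $n$ be sufficiently large. Suppose that the integer $R$ satisfies $R^{1-s}\le2^{n(1-s')}$ and that no letter of $\omega_n$ exceeds $R$. Then
\begin{equation}\label{eq:gaps}
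 \gamma(\omega_n)\ge\frac{2^{n-3}}R\,\Gamma_s(R).
\end{equation}
For $s=1$, \eqref{eq:gaps} holds for every $E$ whenever no letter of $\omega_n$ exceeds $R$.
\end{lemma}
\begin{proof}
Fix $\DD_0(E)<\sigma<s'$. For large $n$, the set $E\cap S_n$ has a cover with $\sum_i(r_i/2^n)^\sigma\le1/8$. It has at most $2^{n\sigma}$ balls, of total length at most $2^{n-2}$. The uncovered part of $S_n$ therefore has length at least $2^{n-2}$ and at most $2^{n\sigma}+1$ components. The components shorter than $2^{n(1-s')}$ have total length $o(2^n)$.

Each component lies in a gap of $E$ recorded by $\omega_n$. Hence the letters $m\ge2^{n(1-s')}$ of $\omega_n$ sum to at least $2^{n-3}$. Each of them lies in $[R^{1-s},R]$, so $\gamma(m)\ge m\Gamma_s(R)/R$. This proves \eqref{eq:gaps}. For $s=1$ the last inequality applies to all the letters, which sum to at least $2^n$.
\end{proof}

\begin{lemma}\label{lem:nojump}
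If $E$ has a common spectrum $h$ that is nonconstant on $(0,1]$, then $t_{k+1}\le t_k^{1+o(1)}$.
\end{lemma}
\begin{proof}
Otherwise there are $\kappa>1$ and infinitely many $N$ such that $E$ misses all shells $S_n$ with $N\le n<N'=\lceil\kappa N\rceil$. Since $N'\theta/\kappa\ge N\theta$, such $N$ satisfy $\cH_N^{s,\theta}(E)\le\cH_{N'}^{s,\theta/\kappa}(E)$. Thus
\[
 h(\theta)=\DD^-_\theta(E)\le\DD^+_{\theta/\kappa}(E)=h(\theta/\kappa)
\]
for all $\theta$. By iteration and monotonicity, $h$ is constant on $(0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:criterion}\textup{(iii)}]
Put $c=h(0)$ and $b=h(1)$.

\medskip
\noindent\textit{Nonconstant spectra.}
Here $b<1$, so (C1) fails. There are $s\in(c,1)$, $\eta>0$ and an infinite set $\mathcal R\subset\N$ with $\Gamma_s(R)\ge R^{b+3\eta}$ for $R\in\mathcal R$. Choose $s'\in(c,s)$ and $0<\eps<\eta$ with $(1-\eps)(1-s')>1-s$. Put $n=\lfloor(1-\eps)\log_2R\rfloor$.

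Let $y\in\sE(h)$, and let $R\in\mathcal R$ be large, depending on $y$. By Lemma~\ref{lem:nojump}, all letters of $\omega_n$ are at most $R$. By Lemma~\ref{lem:LX}(ii), there are at most $R^{b+\eta}$ of them. By Lemma~\ref{lem:gaps}, $\gamma(\omega_n)\ge R^{b+2\eta}$.

For $\sigma>0$, the sum of $|\psi_w(Y)|^\sigma$ over all words with these three properties is at most
\[
 |Y|^\sigma\exp\bigl((R^{b+\eta}+1)\log R-c_*\sigma R^{b+2\eta}\bigr),
\]
by \eqref{eq:derivative}. This is summable over $R$, so $\dimH\sE(h)=0$.

\medskip
\noindent\textit{Almost increasing contraction.}
By part (i), it suffices to show that $h$ is compatible with $\gamma$ whenever some zero-density set $E$ with common spectrum $h$ has finite mean energy. If $\inf_n\gamma(n)/n>0$, finite mean energy gives $t_k=O(k)$, contradicting zero density. This settles the case $h\equiv1$.

Let $c<s'<s<1$. For large $R$ choose $n$ with $2^n\le R<2^{n+1}$. If $\omega_n$ has a letter $m>R$, then $\gamma(\omega_n)\ge\gamma(m)\gtrsim\gamma(R)\ge\Gamma_s(R)$. If it has none, \eqref{eq:gaps} applies. In both cases
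\[
 \Gamma_s(R)\lesssim\gamma(\omega_n)\lesssim N_E(R).
\]
For $b<1$ this gives (C1), by Lemma~\ref{lem:LX}(ii).

For $b=1$ put $x_m=2^{-m}\#(E\cap S_m)$. By \eqref{eq:count}, $\sum_mx_m^s<\infty$. Moreover
\[
 \bigl(2^{-n}N_E(2^n)\bigr)^s\le2^{-ns}+\sum_{m\le n}2^{-(n-m)s}x_m^s,
\]
and the right side is summable in $n$. This gives (C2).
\end{proof}

\subsection{The transition for unequal spectra}
The lower endpoint $\DD^-_1$ need not equal the lower growth exponent of the counting function \cite{LX}. However, the two endpoints together bound that exponent.

\begin{lemma}\label{lem:lowercount}
Let $E\subset\N$ be infinite and put $b^\pm=\DD^\pm_1(E)$. Then
\[
 \liminf_{t\to\infty}\frac{\log N_E(t)}{\log t}\le\frac{b^+}{1+b^+-b^-}.
\]
\end{lemma}
\begin{proof}
We may assume $b^-<1$. Let $b^-<s<1$. For infinitely many $N$ we have $\cH_N^{s,1}(E)\le1$, and then \eqref{eq:count} gives $\#(E\cap S_m)\le3\cdot2^{m-(1-s)N}$ for all $m\ge N$. Put $n=\lceil(1+b^+-s)N\rceil$. By Lemma~\ref{lem:LX}(ii),
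\[
 N_E(2^n-1)\le N_E(2^N)+3\sum_{N\le m\le n}2^{m-(1-s)N}\le2^{b^+N+o(N)}.
\]
So the lower limit is at most $b^+/(1+b^+-s)$. Let $s\downarrow b^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:transition}]
Put $b^\pm=h^\pm(1)$. The inequality $\delta b^-+(1-\delta)b^+\ge\delta$ is \eqref{eq:threshold}. Suppose that it holds. We have $\Gamma_s(R)\le\gamma(R)\le R^{\delta+o(1)}$. So Proposition~\ref{prop:pairs} applies if $b^-<1$, and Proposition~\ref{prop:top} applies if $b^-=1$. Theorem~\ref{main:criterion}(i) gives full dimension.

Suppose that \eqref{eq:threshold} fails. Then $\delta>0$, so $s_\infty=0$. Let $E$ have finite mean energy. For $0<\delta'<\delta$,
\[
 t_k^{\delta'}\le\sum_{i\le k}\tau_i^{\delta'}\lesssim\sum_{i\le k}\gamma(\tau_i)\lesssim k.
\]
Thus $N_E(t)\ge t^{\delta-o(1)}$. If $E$ had spectra $(h^-,h^+)$, Lemma~\ref{lem:lowercount} would give $\delta(1+b^+-b^-)\le b^+$, which is \eqref{eq:threshold}. Hence there is no such set, and Theorem~\ref{main:criterion}(i) gives dimension zero.
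\end{proof}

\subsection{Examples}\label{sec:examples}
The examples use affine branches. Condition (R) is arranged by placing a tower of height $n$ over $\psi_n(Y)$, as in \cite{Li}. In this way any $\gamma\ge1$ with $\sum_ne^{-\gamma(n)}<\infty$ occurs, up to a bounded additive error.

\begin{example}[A transition at $\theta=0$]
Let $\gamma(n)\asymp n/(\log(n+1))^p$ with $p>0$. Then $\Gamma_s\asymp\gamma$ and $s_\infty=0$. By Theorem~\ref{main:criterion}, $\sE(h)$ has full dimension if $h(1)=1$ and $h(0)\ge\min\{1,1/p\}$, and dimension zero otherwise.
\end{example}

\begin{example}[A trade-off between the endpoints]
Put $m_k=2^{4^k}$, and let $\gamma(n)\asymp m_k^2$ for $m_k<n\le m_{k+1}$. Then $\gamma$ is almost increasing and $s_\infty=0$. Write $R=m_k^x$ with $1\le x<4$. Up to a constant factor, the minimum in \eqref{eq:Gamma} is attained at $m_k$ or at $R$. Thus $\Gamma_s(R)\asymp\min\{m_k^{x-1/2},m_k^2\}$ if $x(1-s)\le1$, and $\Gamma_s(R)\asymp m_k^2$ otherwise. The upper growth exponent of $\Gamma_s$ is therefore $\max\{4/5,2-2s\}$. So $\sE(h)$ has full dimension if
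\[
 h(1)\ge\max\{4/5,\ 2-2h(0)\},
\]
and dimension zero otherwise.
\end{example}

\begin{example}[The bound $s_\infty$ is attained]
This construction is in the spirit of Jordan and Rams \cite{JR}. Fix $0<\sigma<1$ and $Y=[0,1]$. Let $m_0=0$, let $m_1$ be large, and let $m_{k+1}\ge e^{m_k}$ for $k\ge1$. Give the $M_k=m_k-m_{k-1}$ branches with $m_{k-1}<n\le m_k$ the ratio $r_k=m_k^{-1/\sigma}$, and space their images evenly in $[2^{-k},2^{1-k}]$.

Then $\gamma$ is nondecreasing and $s_\infty=\sigma$. Also $\dimH K>\sigma$, because a finite subsystem has $\sum_n|\psi_n'|^\sigma>1$. For $s<1/2$ we have $\Gamma_s(m_k^2)\ge\log m_{k+1}\ge m_k$. So $h\equiv0$ is not compatible with $\gamma$, and $\dimH\sE(0)\le\sigma$.

Now consider the itineraries with $m_{k-1}<\tau_k\le m_k$ for all $k$. They have $N_y(t)=O(\log t)$, so they belong to $\sE(0)$. They form a Cantor set in which each interval of level $k-1$ contains $M_k$ intervals of level $k$, separated by gaps of length at least $\eps_k\asymp2^{-k}r_1\cdots r_{k-1}/m_k$. By \cite[Example~4.6]{Fal}, its dimension is at least
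\[
 \liminf_{k\to\infty}\frac{\log(M_1\cdots M_{k-1})}{-\log(M_k\eps_k)}=\sigma.
\]
Hence $0<\dimH\sE(0)=s_\infty<\dimH K$. In particular, a zero/full law is false without any hypothesis, even for monotone $\gamma$.
\end{example}

\begin{example}[Monotonicity cannot be omitted]
Put $m_k=2^{2^k}$. Let $\gamma(m_k)\asymp2^k$, and let $\gamma(n)\asymp n$ for all other $n$. For $R=m_k^{3/2}$ we have $\Gamma_s(R)\gtrsim R^{1/3}$, so $h\equiv0$ is not compatible with $\gamma$. However, concatenating the words $1^{2^k}m_k$ gives a set of finite mean energy with $N_E(t)=O(\log t)$. Thus $\dimH\sE(0)=\dimH K$, although $s_\infty=0$.
\end{example}

\section{Exact counting and mean-energy levels}\label{sec:counting}
Throughout this section $F$ and $h$ are as in Theorem~\ref{main:counting}, and $c=h(0)$.

\subsection{A set with a prescribed counting law}
\begin{proposition}\label{prop:counting}
If \eqref{eq:countcond} holds, there is a set $E$ with common spectrum $h$ such that $N_E(t)\sim F(t)$ and
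\begin{equation}\label{eq:negligible}
 \sum_{i\le k,\ \tau_i\ne1}\gamma(\tau_i)=o(k).
\end{equation}
\end{proposition}
\begin{proof}
Use the bridges of Lemma~\ref{lem:bridge}(b), so that $\bar\gamma=o(F)$. Fix $0\le b'<b''<b$. By \eqref{eq:packetenergy} and \eqref{eq:potter}, the packets $\widehat P_n(\min\{h,b'\})$ and $\widehat Q_n(\min\{c,b'\})$ have energy
\[
 \lesssim F(2^n)\sum_{j>\log_2n}2^{-j(b''-b')}=o(F(2^n)).
\]
Hence we can let $b_n\uparrow b$ so slowly that $\widehat P_n(\min\{h,b_n\})$ and $\widehat Q_n(\min\{c,b_n\})$ have energy $o(F(2^n))$. Also choose powers of two $z_n\to\infty$ with $z_n\le\sqrt n$ and $z_n\bar\gamma(2^n)=o(F(2^n))$.

For large $n$, divide $S_n$ into $z_n$ equal cells. In each cell $[x,x')$ place a cluster that starts at $x$ and has $\lfloor F(x')-F(x)\rfloor$ unit gaps. It lies in the first half of the cell, since $F(2^n)=2^{bn+o(n)}$. Start the two packets at the midpoints of the first two cells. They fit because their spans are at most $2^n/n$. Fill the remaining $z_n+2$ gaps, and let $E$ be the resulting set.

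Outside the clusters, the energy in $S_n$ is $o(F(2^n))$. By \eqref{eq:potter}, the same holds for the sum over all shells up to $S_n$. Since $\gamma\ge1$, this also bounds the number of gaps outside the clusters. The rounding errors total $O(n^{3/2})$, so $N_E(x)\sim F(x)$ along the cell endpoints. Consecutive endpoints have ratio tending to one, and monotonicity gives $N_E(t)\sim F(t)$. If $t_k\in S_n$, then $k\gtrsim F(2^n)$, which proves \eqref{eq:negligible}.

Without the clusters the set has common spectrum $h$, by Lemma~\ref{lem:skeleton}. By \eqref{eq:clusters}, adding them does not change either spectrum.
\end{proof}

\subsection{Dimensions of the joint levels}
\begin{proof}[Proof of Theorem~\ref{main:counting}]
\noindent\textit{Step 1. The obstruction.}
Suppose that $E$ has finite mean energy, common spectrum $h$, and $N_E\sim F$. Then $F(t_{k+1})/F(t_k)\to1$, and hence $t_{k+1}/t_k\to1$ because $b>0$. So the largest letter of $\omega_n$ is $o(2^n)$.

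Fix $s\in(c,1)$ and $\Lambda\ge2$. For large $R$ choose $n$ with $2^n\le\Lambda R<2^{n+1}$. Lemma~\ref{lem:gaps} applies and gives
\[
 \frac\Lambda{16}\,\Gamma_s(R)\le\gamma(\omega_n)\le C\Lambda^bF(R),
\]
with $C$ independent of $\Lambda$. Letting $R\to\infty$ and then $\Lambda\to\infty$ proves \eqref{eq:countcond}. For $s=1$ the same argument gives $\Gamma_1=o(F)$, with no assumption on the spectrum. Both upper bounds in (i) now follow from Theorem~\ref{thm:dichotomy}.

\medskip
\noindent\textit{Step 2. Full dimension.}
Assume \eqref{eq:countcond}, and let $0<s<\dimH K$. Put $H=\gamma(g)+\gamma(1)+1$. By Lemma~\ref{lem:free}, choose $L$ and a finite $\mathcal W\subset\N^L$ with $\sum_wa_w^s\ge e^{sH}$. Apply Proposition~\ref{prop:counting} to $F/(L+2)$, obtaining a set $E$ with gaps $\tau_i$, and put $v_i=g\tau_i$. By \eqref{eq:negligible} and Lemma~\ref{lem:insertion}, the itineraries $w_1v_1w_2v_2\cdots$ give a set of dimension at least $s$.

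These itineraries are bounded insertions into $E$, so they have spectrum $h$. Their return number $(L+2)k$ occurs at time $t_k'=t_k+O(k)\sim t_k$. Thus $F(t_k')\sim(L+2)k$, and monotonicity gives $N_y(t)\sim F(t)$. Hence $\dimH\mathscr L=\dimH K$.

Now suppose only that $\Gamma_1=o(F)$, and let $b<s<1$. For large $R$, a minimizer $m$ for $\Gamma_1(R)$ satisfies $R/m\le\Gamma_1(R)\le R^s$. So $\Gamma_s(R)=\Gamma_1(R)$, and \eqref{eq:countcond} holds for $h\equiv b$. This completes the proof of (i).

\medskip
\noindent\textit{Step 3. Mean-energy levels.}
Let $0<s<\dimH\mathscr A_\Phi(\alpha)$, and take $\eta$ from Lemma~\ref{lem:free} with $X=\mathscr A_\Phi(\alpha)$. Choose letters $m_\pm$ and $\Delta>0$ with $\Phi(m_-)\le\alpha-\Delta$ and $\Phi(m_+)\ge\alpha+\Delta$. Extend $\Phi$ additively to words. For $\eps>0$ and $L\in\N$ put
\[
 q=\lceil2\eps L/\Delta\rceil,\qquad H=\gamma(g)+\gamma(1)+1+q\max\{\gamma(m_-),\gamma(m_+)\}.
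\]
Choose $\eps$ small and then $L$ large, so that
\[
 sH\le\eta L,\qquad q\Delta\ge\eps L+|\Phi(g)+\Phi(1)-2\alpha|.
\]
By Lemma~\ref{lem:free} we may also assume that there is a finite family $\mathcal W\subset\N^L$ with $\sum_wa_w^s\ge e^{\eta L}$ and $|\Phi(w)-\alpha L|\le\eps L$ for all $w\in\mathcal W$.

Apply Proposition~\ref{prop:counting} to $F/(L+2+q)$, obtaining gaps $\tau_i$. Put $Z_0=0$. Let $m_{(i)}=m_-$ if $Z_{i-1}>0$, and $m_{(i)}=m_+$ otherwise. Set $v_i=g\,\tau_i\,m_{(i)}^q$ and
\[
 Z_i=Z_{i-1}+\Phi(w_i)+\Phi(g)+\Phi(1)+q\Phi(m_{(i)})-\alpha(L+2+q).
\]
The increments are bounded. They are nonpositive when $Z_{i-1}>0$ and nonnegative otherwise, so $(Z_i)$ is bounded. By \eqref{eq:negligible} and $|\Phi|\lesssim\gamma$,
\[
 \sum_{i\le k}|\Phi(\tau_i)-\Phi(1)|=o(k).
\]
Therefore the average of $\Phi$ along $w_1v_1w_2v_2\cdots$ tends to $\alpha$, through all prefixes.

As in Step~2, these itineraries have spectrum $h$ and counting law $F$. By Lemma~\ref{lem:insertion} they give a set of dimension at least $s$. Letting $s\uparrow\dimH\mathscr A_\Phi(\alpha)$ proves (ii).
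\end{proof}

\end{document}
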